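# Invisible Axions and General Warped Compactifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a QCD axion in the bulk of a general warped compactification, with QCD confined to a brane. For one flat extra dimension, Dienes, Dudas and Gherghetta showed that Kaluza-Klein mixing can make the axion mass independent of the Peccei-Quinn scale $f$. First, we extend their mass law to arbitrary geometries, and show that one mixing parameter $\epsilon$ controls the departure of the spectrum from the usual QCD relation. Second, we bound $\epsilon$ in terms of the total coupling of the light axions to gluons, with an explicit remainder from heavy states. The bound holds for a minimally coupled axion in any number of extra dimensions obeying the null energy condition, and the flat five-dimensional orbifold saturates it. Representative constraints on the couplings then give $\epsilon<10^{-3}$ for $f\le10^{12}$ GeV, whatever the Kaluza-Klein scale. Third, for a sudden QCD transition, we prove that the relic density lies between $1/(1+\epsilon)$ and $1$ times its four-dimensional value. Finally, we show by example that the curvature assumption cannot be dropped.

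## 1 Introduction

The Peccei-Quinn (PQ) mechanism explains why the strong interaction conserves CP by turning the QCD vacuum angle into a dynamical field, the axion [1]. In four dimensions this mechanism is very predictive. An axion which couples to gluons with strength $1/f$ has the mass
$$
m_{\rm PQ}^2=\frac{\chi}{f^2}, \tag{1.1}
$$
where $\chi\approx(75.5\ {\rm MeV})^4$ is the topological susceptibility [2]. Mass and coupling therefore lie on a single "QCD line", around which most axion searches are planned.

Dienes, Dudas and Gherghetta [3] found that an extra dimension can break this link. If the axion propagates on a flat orbifold of radius $R$, QCD mixes its Kaluza-Klein modes, and the lightest mass becomes
$$
m_0\approx\min\left(\tfrac12R^{-1},\,m_{\rm PQ}\right). \tag{1.2}
$$
They proposed this decoupling of the mass from $f$ as a way of making the axion invisible. They also observed numerically that the tower lowers the energy of relic axion oscillations.

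Bulk axions have also been studied on tori [4], in anti-de Sitter space [5], and during gradual phase transitions [6]. Gavela, Quílez and Ramos [7] obtained a sum rule for any PQ-invariant system of mixed axions, and this has since been extended to additional sources of PQ breaking [8]. The closest work to ours is that of de Giorgi and Ramos [9]. They solved the flat and Randall-Sundrum models, with extensions to several dimensions and to a varying PQ profile, and found that spectra displaced from the QCD line are tightly constrained. This led them to expect that a bulk axion in one or more extra dimensions can only give the canonical pattern, although they left open what less generic compactifications might do.

The difficulty in the general case is as follows. Stars limit the *total* coupling of the modes that they can emit, whereas the mixing weights each mode by its inverse squared mass. Nothing in four-dimensional field theory prevents all of the allowed coupling from residing in one very light mode. To exclude this, one needs a geometric reason why such a mode must be accompanied by many others.

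In this paper, we shall show that the null energy condition provides such a reason. Our results are the following.

- First, in Sect. 2, we shall extend (1.2) to any compactification, and show that a single quantity $\epsilon$ controls how far the spectrum can move from the QCD line.

- Second, in Sect. 3, we shall prove our main result, the inequality (3.12). Apart from a remainder due to heavy states, it reads
$$
\epsilon\ \lesssim\ \frac{\Gamma}{\max(m_{\rm PQ},\,\mu_1/2)},\qquad \Gamma\sim\frac{\chi}{E}\sum_{m_i\lesssim E}\frac1{f_i^2}. \tag{1.3}
$$
Here $\mu_1$ is the Kaluza-Klein gap, $E$ is an energy of our choosing, and $m_i$ and $f_i$ are the physical masses and decay constants. The constants do not depend on the dimension or on the warp factor, and the model of Ref. [3] is the extremal case.

- Third, in Sect. 4, we shall prove the relic suppression observed in Ref. [3] for every geometry, and show that $\epsilon$ limits its size.

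- Finally, in Sect. 5, we shall insert numbers. For the stated inputs, this establishes the expectation of Ref. [9] on all spaces satisfying our curvature condition. In Sect. 6 we shall see that the expectation can fail without this condition.

## 2 The Peccei-Quinn mechanism on a warped space

We consider $\delta$ extra dimensions with the metric
$$
ds^2=e^{2A(y)}\left(\eta_{\mu\nu}dx^\mu dx^\nu+g_{ij}(y)\,dy^idy^j\right). \tag{2.1}
$$
The internal space $X$ is a compact connected manifold or orbifold, possibly with boundary. All distances are measured with $g_{ij}$, and $D$ denotes the diameter of $X$.

The axion is the phase $\theta$ of a bulk field, with kinetic term $-\frac12F(y)^2(\partial\theta)^2$. We take $A$ and $F>0$ to be smooth, and we call the axion minimally coupled if $F$ is constant. The action is
$$
S=-\frac{f^2}{2}\int d^4x\int_X d\omega\left[\partial_\mu\theta\,\partial^\mu\theta+|\nabla\theta|^2\right]+\frac{\alpha_s}{8\pi}\int d^4x\;\nu(\theta)\,G^a_{\mu\nu}\tilde G^{a\mu\nu}, \tag{2.2}
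$$
where
$$
d\omega=f^{-2}e^{W}\sqrt g\,d^\delta y,\qquad e^W\equiv F^2e^{(\delta+2)A}. \tag{2.3}
$$
The scale $f$ is fixed by $\int d\omega=1$, and norms and inner products will refer to $d\omega$. The quantity $\nu(\theta)=\int\theta\,d\nu$ is the average of $\theta$ over the QCD brane. Here $\nu$ is a probability measure supported on a set of diameter $d_0$.

A constant shift of $\theta$ removes the vacuum angle. As in Refs. [3, 9], we represent QCD by the mass term $\frac12\chi\,\nu(\theta)^2$, and we assume that nothing else breaks the PQ symmetry.

Let $L=-e^{-W}\nabla^i e^W\nabla_i$, with Neumann boundary conditions. We denote its orthonormal eigenfunctions by $\psi_n$ and its eigenvalues by $\mu_n^2$, so that $\psi_0=1$ and $0=\mu_0<\mu_1\le\cdots$. With $b_n\equiv\nu(\psi_n)$, the mass matrix and its quadratic form are
$$
{\cal M}^2_{nn'}=\mu_n^2\delta_{nn'}+m_{\rm PQ}^2b_nb_{n'},\qquad Q(\psi)=\|\nabla\psi\|^2+m_{\rm PQ}^2\,\nu(\psi)^2. \tag{2.4}
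$$
We require $\sum_{n\ge1}b_n^2/\mu_n^2<\infty$. This holds for a thin brane when $\delta=1$, and for any square-integrable brane profile when $\delta>1$. The model of Ref. [3] has $\mu_n=n/R$ and $b_n=\sqrt2$ for $n\ge1$.

Let $\hat\psi_i$ be the orthonormal eigenfunctions of ${\cal M}^2$, with masses $m_0\le m_1\le\cdots$. The $i$-th state couples to gluons with strength $1/f_i=c_i/f$, where $c_i\equiv\nu(\hat\psi_i)$. Following Ref. [7], we define
$$
\beta_i\equiv\frac{\chi}{m_i^2f_i^2}=\frac{m_{\rm PQ}^2c_i^2}{m_i^2}, \tag{2.5}
$$
so that a state on the QCD line has $\beta_i=1$. Pairing the eigenvalue equation with the constant function gives
$$
m_i^2\,\langle\hat\psi_i,1\rangle=m_{\rm PQ}^2\,c_i . \tag{2.6}
$$

The effect of the tower is contained in the function
$$
\epsilon(p)\equiv m_{\rm PQ}^2\sum_{n\ge1}\frac{b_n^2}{\mu_n^2+p^2},\qquad \epsilon\equiv\epsilon(m_{\rm PQ})\le\epsilon(0). \tag{2.7}
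$$
The first term of $\epsilon(0)$ is the two-mode estimate of the mixing used in Ref. [9].

Let us solve $({\cal M}^2+p^2)\xi=1$. The components with $n\ge1$ give $\nu(\xi)=\xi_0-\epsilon(p)\nu(\xi)$, while the zeroth component gives $p^2\xi_0+m_{\rm PQ}^2\nu(\xi)=1$. We may also compute $\nu(\xi)$ in the mass basis, using (2.6). Comparing the two results yields
$$
\sum_i\frac{\beta_i}{m_i^2+p^2}=\frac1{m_{\rm PQ}^2+p^2\,[1+\epsilon(p)]}. \tag{2.8}
$$
The limits $p\to\infty$ and $p\to0$ give
$$
\sum_i\beta_i=1,\qquad\sum_i\frac{\beta_i}{x_i}=1,\qquad x_i\equiv\frac{m_i^2}{m_{\rm PQ}^2}. \tag{2.9}
$$
These are the known sum rules [3, 7, 9]. Setting $p=m_{\rm PQ}$ instead, and using $(x-1)^2/[x(x+1)]=1+1/x-4/(x+1)$, we find
$$
\sum_i\beta_i\,\frac{(x_i-1)^2}{x_i(x_i+1)}=\frac{2\epsilon}{2+\epsilon}. \tag{2.10}
$$
Each term is non-negative, and its coefficient grows as $x_i$ moves away from 1. It follows that for $0<t<1$,
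$$
\sum_{|x_i-1|\ge t}\beta_i\ \le\ \frac{(1+t)(2+t)}{t^2}\,\epsilon . \tag{2.11}
$$
Thus, when $\epsilon\ll1$, nearly all of the sum rule is carried by states of mass close to $m_{\rm PQ}$. Their combined coupling $\sum f_i^{-2}=\sum\beta_ix_i/f^2$ is close to $1/f^2$. This is the canonical pattern.

We now turn to the lightest mass. For $\psi=\sum a_n\psi_n$, we have $a_0=\nu(\psi)-\sum_{n\ge1}b_na_n$. The Cauchy-Schwarz inequality gives $a_0^2\le[1+\epsilon(0)]\,Q(\psi)/m_{\rm PQ}^2$, and equality can be attained. We also have $\sum_{n\ge1}a_n^2\le Q(\psi)/\mu_1^2$. Since $m_0^{-2}$ is the maximum of $\|\psi\|^2/Q(\psi)$, we obtain
$$
\frac{1+\epsilon(0)}{m_{\rm PQ}^2}\ \le\ \frac1{m_0^2}\ \le\ \frac{1+\epsilon(0)}{m_{\rm PQ}^2}+\frac1{\mu_1^2}. \tag{2.12}
$$
The trial function $\psi_1-b_1$ shows in addition that $m_0\le\mu_1$.

These elementary estimates fix $m_0$ to within a factor $\sqrt2$ on any space, and are the general form of (1.2). Note that $\epsilon(0)/m_{\rm PQ}^2$ does not depend on $f$, and so the mass decouples from $f$ when $\epsilon(0)\gg1$. In the flat case, (2.12) gives $0.48/R\le m_0\le0.56/R$ in this limit, as it should.

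If $m_{\rm PQ}<\mu_1$, we can say more. The position and residue of the first pole of (2.8) give
$$
\frac{m_{\rm PQ}^2}{m_0^2}=1+\sum_{n\ge1}\frac{m_{\rm PQ}^2b_n^2}{\mu_n^2-m_0^2},\qquad \frac1{\beta_0}=1+\sum_{n\ge1}\frac{m_{\rm PQ}^2b_n^2\mu_n^2}{(\mu_n^2-m_0^2)^2},
$$
and hence
$$
1\le\frac{m_{\rm PQ}^2}{m_0^2}\le\frac1{\beta_0}\le1+\frac{\epsilon(0)}{(1-m_{\rm PQ}^2/\mu_1^2)^2}. \tag{2.13}
$$

## 3 A bound on Kaluza-Klein mixing

So far we have used no property of the geometry. In this section we shall restrict the curvature and bound $\epsilon(p)$. The argument has two parts. We first show that a slowly varying function of zero mean cannot concentrate near the brane. We then use causality to relate the region near the brane to the physical couplings $f_i$.

### 3.1 The curvature condition

We shall assume that
$$
R_{ij}-\nabla_i\nabla_jW+\frac{\nabla_iW\,\nabla_jW}{\delta+1}\ \ge\ -\frac{\pi^2}{2D^2}\,g_{ij}, \tag{3.1}
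$$
where $R_{ij}$ is the Ricci tensor of $g_{ij}$. We shall also assume that the smooth interior of $X$ is geodesically convex, meaning that any two of its points are joined by a shortest path within it. This is automatic for closed manifolds, orbifolds and intervals.

For a minimally coupled axion, (3.1) follows from the null energy condition. Indeed, let $k^M=(1,\vec0,e^i)$, with $e^i$ a unit vector on $X$. The conformal transformation law of the Ricci tensor gives, for the full metric (2.1),
$$
R_{MN}k^Mk^N=\left[R_{ij}-\nabla_i\nabla_jW+\frac{\nabla_iW\,\nabla_jW}{\delta+2}\right]e^ie^j. \tag{3.2}
$$
The Einstein equations and the null energy condition make this non-negative, which is stronger than (3.1). The combination (3.2) was identified as a Ricci tensor of negative effective dimension in Ref. [10], where it was used to bound Kaluza-Klein graviton masses.

Our assumptions thus cover toroidal orbifolds, Calabi-Yau spaces, spheres, and warped backgrounds supported by ordinary scalars and fluxes. They also allow violations of the null energy condition of order $1/D^2$. A varying $F$ is permitted whenever (3.1) holds. Examples with $\delta=1$ are an exponential profile in flat space, and $F\propto z^\Delta$ with $\Delta\ge3/2$ in anti-de Sitter space with conformal coordinate $z$.

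### 3.2 One extra dimension

Consider an interval $(z_-,z_+)$ of length at most $D$, with a smooth positive integrable density $\rho$. Suppose that $h\equiv\rho^{-1/2}$ satisfies
$$
h''+k^2h\ge0,\qquad k\equiv\frac{\pi}{2D}. \tag{3.3}
$$
For $\delta=1$ and $\rho\propto e^W$, this is exactly (3.1).

Let $N(z)\equiv\int_z^{z_+}\rho$. We first show that $\rho/N^2=(hN)^{-2}$ is non-decreasing. (For $k=0$ this is an instance of Borell's concavity results [11].) We have $(hN)'=h'N-1/h$, which is negative wherever $h'\le0$. At a point where $h'>0$, Sturm comparison gives $h(z+s)\ge h\cos ks+(h'/k)\sin ks$ for $0\le s<z_+-z\le D$. The substitution $u=k^{-1}\tan ks$ then yields
$$
N\le\int_0^D\frac{ds}{[h\cos ks+(h'/k)\sin ks]^2}=\int_0^\infty\frac{du}{(h+h'u)^2}=\frac1{hh'}. \tag{3.4}
$$
Thus $(hN)'\le0$ everywhere.

Now let $\varphi$ be a smooth function with $\varphi$ and $\varphi'$ bounded. Define its average to the right of $z$, and its deviation from this average, by
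$$
\bar\varphi_+(z)\equiv\frac1{N(z)}\int_z^{z_+}\rho\,\varphi,\qquad \sigma\equiv\varphi-\bar\varphi_+ .
$$
Since $\bar\varphi_+'=-\rho\sigma/N$, we find the two Hardy-type identities
$$
(N\sigma)'=N\varphi',\qquad \frac d{dz}\left[\int_z^{z_+}\rho\,\varphi^2-N\bar\varphi_+^2\right]=-\rho\,\sigma^2. \tag{3.5}
$$
Both $N\sigma$ and the bracket vanish at $z_+$. The second identity therefore gives $\int_z^{z_+}\rho\sigma^2\le\int_z^{z_+}\rho\varphi^2$. The first identity, together with the monotonicity of $\rho/N^2$, gives
$$
\rho(z)\sigma(z)^2=-\frac{2\rho(z)}{N(z)^2}\int_z^{z_+}N^2\sigma\varphi'\ \le\ 2\int_z^{z_+}\rho\,|\sigma\varphi'|\ \le\ 2\,\|\varphi\|_\rho\|\varphi'\|_\rho ,
$$
where $\|\cdot\|_\rho$ is the norm on the whole interval. By reflection, the same bound holds for $\varphi-\bar\varphi_-$, where $\bar\varphi_-$ is the average to the left of $z$.

Finally, suppose that $\int\rho\,\varphi=0$. Then $\bar\varphi_+\bar\varphi_-\le0$, and so at least one of $|\varphi-\bar\varphi_\pm|$ is no smaller than $|\varphi|$. We conclude that
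$$
\rho(z)\,\varphi(z)^2\ \le\ 2\,\|\varphi\|_\rho\,\|\varphi'\|_\rho\qquad\text{for all }z. \tag{3.6}
$$

### 3.3 Any number of extra dimensions

In order to pass to $\delta\ge2$, we use Klartag's needle decomposition (Theorem 1.2 of Ref. [12]). This method was previously applied to Kaluza-Klein masses in Ref. [10]. We need the case of effective dimension $-1$, which states the following.

*Let a geodesically convex Riemannian manifold of bounded diameter carry a measure $d\omega\propto e^W\sqrt g\,d^\delta y$, and suppose that the left side of (3.1) is at least $-2k^2g_{ij}$. Let $\varphi$ be integrable with $\int\varphi\,d\omega=0$. Then there is a partition of the manifold into sets $I$, with a disintegration $\omega=\int\omega_I\,dq(I)$, such that for almost every $I$:*

1. *$\omega_I$ is supported on $I$, and $\int\varphi\,d\omega_I=0$;*
2. *either $I$ is a point, or $I$ is a minimizing geodesic on which $\omega_I$ has a smooth density $e^{-\Psi}$ with respect to arc length, obeying $\Psi''\ge-2k^2-\frac12\Psi'^2$.*

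With $h=e^{\Psi/2}$, the last inequality is (3.3). Each geodesic has length at most $D$, and the derivative along it satisfies $|\varphi'|\le|\nabla\varphi|$. We may therefore apply (3.6) on each geodesic. The single points contribute nothing, since $\varphi$ vanishes on them.

Let $B\subset X$ have diameter $d$. Because $I$ is minimizing, $B\cap I$ lies within a segment of length at most $d$. Hence
$$
\int_B\varphi^2\,d\omega_I\le2d\left(\int\varphi^2d\omega_I\right)^{1/2}\left(\int|\nabla\varphi|^2d\omega_I\right)^{1/2}.
$$
Integrating over $I$ and using the Cauchy-Schwarz inequality, we obtain
$$
\int_B\varphi^2\,d\omega\ \le\ 2d\,\|\varphi\|\,\|\nabla\varphi\|\qquad\text{whenever }\int\varphi\,d\omega=0. \tag{3.7}
$$

We have derived this for smooth $\varphi$, and it extends by continuity to all $\varphi$ with finite $\|\nabla\varphi\|$. For an interval, it follows directly from (3.6). For a circle, we first cut into two half-circles on each of which $\varphi$ has zero mean.

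On the flat line, bounds of this type are Faris's local uncertainty inequalities [13]. The point of (3.7) is that the same form survives on a curved and warped space, with a constant independent of both the dimension and $W$.

### 3.4 Causality and the physical couplings

Choose a length $r>0$ and an energy $E\ge0$, and define
$$
\Phi(m)\equiv\frac{E}{\sinh Er}\,\frac{\sin\left(r\sqrt{m^2-E^2}\right)}{\sqrt{m^2-E^2}} . \tag{3.8}
$$
For $E=0$ this means $\sin(mr)/(mr)$. This function is the Kaiser-Bessel filter of signal processing [14]. It equals 1 at $m=0$, and for large $Er$ it is exponentially small at all $m>E$.

Let $B$ be the set of points within distance $r$ of the brane, and let $d\le d_0+2r$ be its diameter. We define
$$
\Gamma\equiv d\,\chi\sum_i\frac{\Phi(m_i)^2}{f_i^2},\qquad \eta\equiv\sum_i\beta_i\,[1-\Phi(m_i)]^2. \tag{3.9}
$$
Both sums run over the physical states, with the QCD mixing fully included. The first measures the total coupling of the light states. The second measures the share of the sum rule which the filter discards.

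Consider the function
$$
v\equiv\sum_i\Phi(m_i)\,c_i\,\hat\psi_i,\qquad \|v\|^2=\frac{\Gamma}{d\,m_{\rm PQ}^2}.
$$
Its norm is finite, because $m\Phi(m)$ is bounded and $\sum\beta_i=1$. We now show that $v$ vanishes outside $B$, by adapting the finite-propagation method of Cheeger, Gromov and Taylor [15].

Let $\zeta$ be smooth and compactly supported outside $B$, and solve
$$
\partial_\tau^2u+(L-E^2)u=0,\qquad u(0)=0,\qquad \partial_\tau u(0)=\zeta .
$$
This equation propagates signals at unit speed. Thus $u(\tau)$ vanishes near the brane for $\tau\le r$, and $\nu(u(\tau))=0$. During this time, $u$ therefore also solves the equation with $L$ replaced by ${\cal M}^2$. Expanding in the mass basis, we find
$$
0=\nu(u(r))=\sum_ic_i\,\frac{\sin\left(r\sqrt{m_i^2-E^2}\right)}{\sqrt{m_i^2-E^2}}\,\langle\hat\psi_i,\zeta\rangle=\frac{\sinh Er}{E}\,\langle v,\zeta\rangle .
$$
Since $\zeta$ is arbitrary, $v$ is supported in $B$.

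We can now combine the two parts of the argument. For $p\ge0$, let
$$
\varphi\equiv\sum_{n\ge1}\frac{b_n\psi_n}{\mu_n^2+p^2},\qquad {\cal G}\equiv\frac{\epsilon(p)}{m_{\rm PQ}^2}=\nu(\varphi)=\|\nabla\varphi\|^2+p^2\|\varphi\|^2 .
$$
This function has zero mean, so that $\|\varphi\|\le\|\nabla\varphi\|/\mu_1$. We also have $2p\|\varphi\|\|\nabla\varphi\|\le{\cal G}$. Together these give
$$
2\|\varphi\|\|\nabla\varphi\|\le\frac{\cal G}{\Lambda},\qquad \Lambda\equiv\max(p,\,\mu_1/2). \tag{3.10}
$$
Moreover, (2.4) gives $Q(\varphi)\le{\cal G}+m_{\rm PQ}^2{\cal G}^2={\cal G}\,[1+\epsilon(p)]$.

Writing $\varphi_i\equiv\langle\hat\psi_i,\varphi\rangle$, we split $\nu(\varphi)=\sum c_i\varphi_i$ as
$$
{\cal G}=\langle v,\varphi\rangle+\sum_i[1-\Phi(m_i)]\,c_i\varphi_i . \tag{3.11}
$$
The first term involves $\varphi$ only within $B$. By (3.7) and (3.10), it is at most
$$
\|v\|\sqrt{\frac{d\,{\cal G}}{\Lambda}}=\frac1{m_{\rm PQ}}\sqrt{\frac{\Gamma{\cal G}}{\Lambda}} .
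$$
Since $\sum m_i^2\varphi_i^2=Q(\varphi)$, the second term is at most
$$
\left(\sum_i[1-\Phi(m_i)]^2\frac{c_i^2}{m_i^2}\right)^{1/2}Q(\varphi)^{1/2}\le\frac1{m_{\rm PQ}}\sqrt{\eta\,{\cal G}\,[1+\epsilon(p)]}.
$$
Multiplying (3.11) by $m_{\rm PQ}/\sqrt{\cal G}$, we arrive at our main result:
$$
\boxed{\ \sqrt{\epsilon(p)}\ \le\ \sqrt{\frac{\Gamma}{\max(p,\,\mu_1/2)}}+\sqrt{\eta\,[1+\epsilon(p)]}\ } \tag{3.12}
$$
This holds for all $p\ge0$, $r>0$ and $E\ge0$, on every space satisfying the assumptions of Sect. 3.1. If $\eta<1$, we may use $\sqrt{1+\epsilon(p)}\le1+\sqrt{\epsilon(p)}$ to write it as
$$
\epsilon(p)\le\left(\frac{\sqrt{\Gamma/\Lambda}+\sqrt\eta}{1-\sqrt\eta}\right)^2. \tag{3.13}
$$

No expansion in the mixing has been made. The dimension, the warp factor and the position of the brane enter only through the quantities displayed. We see that the decoupling of the axion mass has a definite cost: unless heavy states carry the sum rule, an order-one value of $\epsilon$ requires $\Gamma\gtrsim\max(m_{\rm PQ},\mu_1/2)$.

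### 3.5 The flat orbifold is extremal

Let us compare (3.12) with the model of Ref. [3], in which $X=[0,\pi R]$ and the brane is at $z=0$. Define $\gamma\equiv\pi Rm_{\rm PQ}^2$, so that QCD imposes the boundary condition $\psi'(0)=\gamma\psi(0)$. We take $E=0$ and $r<\pi R$, for which $d=r$.

The function $rv$ is then the outgoing wave produced at time $r$ by an impulse on the brane. Explicitly, $rv=\pi R\,e^{-\gamma(r-z)}$ for $z<r$. Hence
$$
\Gamma=\gamma\,\frac{1-e^{-2\gamma r}}{2\gamma r}.
$$
As $r\to0$ we have $\Gamma\to\gamma$, while $\eta\to0$ by dominated convergence. Our bound therefore becomes $\epsilon(p)\le\gamma/\Lambda$. On the other hand, summing (2.7) gives the exact value
$$
\epsilon(p)=\frac\gamma p\left[\coth(\pi Rp)-\frac1{\pi Rp}\right]. \tag{3.14}
$$
This saturates the bound as $pR\to\infty$, and so the coefficient of $\Gamma/p$ in (3.12) cannot be lowered. Even at $p=0$, the exact value is $\pi/6$ times the bound. In this sense, no warping and no additional dimension can produce more mixing at a given $\Gamma$ than one flat dimension.

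For a thin brane in five dimensions there is also a simpler version, which involves only the Lagrangian. Let $f_5^3\equiv e^{W}$ at the position of the brane, so that $f_5$ is the local five-dimensional decay constant. Applying (3.6) and (3.10) at that point gives
$$
\epsilon(p)\le\frac{\chi}{f_5^3\,\max(p,\mu_1/2)} \tag{3.15}
$$
for every warp factor obeying (3.1).

## 4 Relic oscillations

In this section we shall show that $\epsilon$ also controls the relic abundance. No curvature condition will be needed.

We adopt the cosmology of Ref. [3]. The universe is radiation-dominated, the potential is harmonic, and decays are neglected. The QCD mass term appears suddenly at a time $t_0$, when $\theta$ is uniform and at rest.

Each mass eigenstate then obeys $\ddot a_i+(3/2t)\dot a_i+m_i^2a_i=0$, with initial displacement proportional to $\langle\hat\psi_i,1\rangle$. By (2.6), it carries a fraction $\beta_i$ of the initial energy. The Bessel-function solution of Ref. [3] shows that at late times its energy is its initial energy multiplied by $(t_0/t)^{3/2}{\cal K}(m_it_0)$, where
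$$
{\cal K}(\tau)=\pi\tau\left[J_{5/4}^2+J_{-5/4}^2+\sqrt2\,J_{5/4}J_{-5/4}\right]=\frac{\pi\tau}2\left[J_{5/4}^2+Y_{5/4}^2\right]. \tag{4.1}
$$
Relative to a four-dimensional axion with the same $f$ and the same initial angle, the late-time density is therefore
$$
\frac{\rho_a}{\rho_{\rm 4D}}=\frac{\sum_i\beta_i\,{\cal K}(m_it_0)}{{\cal K}(m_{\rm PQ}t_0)}. \tag{4.2}
$$

We can perform this sum by means of a dispersion relation. In terms of modified Bessel functions, ${\cal K}(\tau)=(2\tau/\pi)K_{5/4}(i\tau)K_{5/4}(-i\tau)$. As a function of $s=\tau^2$, this is analytic away from the negative axis. It tends to 1 at infinity, and is of order $|s|^{-3/4}$ at the origin.

The identity $K_\lambda(e^{i\pi}u)=e^{-i\pi\lambda}K_\lambda(u)-i\pi I_\lambda(u)$ shows that its imaginary part just above $s=-u^2$ is $-(\sqrt2\,u/\pi)K_{5/4}(u)^2$. Cauchy's theorem then gives
$$
{\cal K}(mt_0)=1+\int_0^\infty\frac{w(p)\,dp}{m^2+p^2},\qquad w(p)=\frac{2\sqrt2}{\pi^2}\,t_0\,p^2K_{5/4}(pt_0)^2>0 . \tag{4.3}
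$$
Substituting this into (4.2) and using (2.8), we obtain the exact result
$$
\frac{\rho_a}{\rho_{\rm 4D}}=\frac{1+\displaystyle\int_0^\infty\frac{w(p)\,dp}{m_{\rm PQ}^2+p^2+p^2\epsilon(p)}}{1+\displaystyle\int_0^\infty\frac{w(p)\,dp}{m_{\rm PQ}^2+p^2}} . \tag{4.4}
$$

For each mode we have $p^2/(\mu_n^2+p^2)\le(m_{\rm PQ}^2+p^2)/(\mu_n^2+m_{\rm PQ}^2)$. Hence $0\le p^2\epsilon(p)\le(m_{\rm PQ}^2+p^2)\,\epsilon$, and we conclude that
$$
\frac1{1+\epsilon}\ \le\ \frac{\rho_a}{\rho_{\rm 4D}}\ \le\ 1 . \tag{4.5}
$$
The upper bound proves the numerical observation of Ref. [3] for every geometry and every $t_0$. The lower bound shows that the reduction is negligible whenever $\epsilon$ is small. We caution that a gradual transition is a different problem [6], to which (4.5) need not apply.

## 5 Numerical bounds

Let us now apply (3.13). We shall assume that
$$
\sum_{m_i\le E}\frac1{f_i^2}\le\frac1{f_*^2},\qquad \sum_{m_i>E}\beta_i\le\eta_h , \tag{5.1}
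$$
and take as representative values
$$
E=30\ {\rm MeV},\qquad f_*=10^8\ {\rm GeV},\qquad \eta_h=4\times10^{-6},\qquad d_0\le1\ {\rm GeV}^{-1}. \tag{5.2}
$$

The first condition is a weakened form of the SN 1987A limit $f\gtrsim4\times10^8$ GeV [16]. It applies to the sum because the emission rates of free-streaming states add. We assume that no light state is coupled strongly enough to be trapped.

The second condition says that heavy axions couple much more weakly than hadrons do. A single state would saturate it with $m_i=30$ MeV and $f_i\approx100$ GeV, or with $m_i=1$ GeV and $f_i\approx3$ GeV. An order-one $\eta_h$ would need, for example, a 30 MeV state with $f_i\approx200$ MeV. The values (5.2) are inputs, and we have not derived them from a global fit.

We next need some properties of the filter. Let $\kappa\equiv Er$. For $m\le E$, the function $\Phi$ is a power series in $1-m^2/E^2$ with positive coefficients. It is therefore positive, decreasing and convex in $m^2/E^2$, with initial slope $-(\kappa\coth\kappa-1)/2\ge-\kappa/2$. Hence
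$$
0<\Phi\le1,\qquad (1-\Phi)^2\le1-\Phi\le\frac{\kappa m^2}{2E^2}\qquad(m\le E).
$$
For $m>E$, the inequality $|\sin x|\le\min(1,|x|)$ gives
$$
|\Phi|\le\frac\kappa{\sinh\kappa},\qquad m^2\Phi^2\le\frac{E^2(1+\kappa^2)}{\sinh^2\kappa}.
$$
Inserting these into (3.9), and recalling that $\chi/f_i^2=m_i^2\beta_i$, we find
$$
\Gamma\le\left(d_0+\frac{2\kappa}E\right)\left[\frac\chi{f_*^2}+\eta_hE^2\,\frac{1+\kappa^2}{\sinh^2\kappa}\right],\qquad
\eta\le\frac{\kappa\chi}{2E^2f_*^2}+\eta_h\left(1+\frac\kappa{\sinh\kappa}\right)^2. \tag{5.3}
$$
Let us choose $\kappa=20$. The two terms in the square bracket are then $3.25\times10^{-3}\ {\rm eV}^2$ and $2.5\times10^{-5}\ {\rm eV}^2$, and so
$$
\Gamma\le4.4\times10^{-9}\ {\rm eV},\qquad \eta\le4.01\times10^{-6}. \tag{5.4}
$$
These numbers have three consequences.

First, suppose that $\mu_1\ge5$ meV, as torsion-balance experiments require when the lightest Kaluza-Klein graviton couples with gravitational strength [17]. Setting $p=0$, we obtain
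$$
\epsilon\le\epsilon(0)<1.2\times10^{-5}\qquad\text{for all }f. \tag{5.5}
$$
If also $m_{\rm PQ}\le\mu_1/2$, then (2.13) shows that $m_0^2f_0^2/\chi$ differs from 1 by less than $2.2\times10^{-5}$.

Second, suppose that nothing is known about $\mu_1$. This case matters because warping can hide very light modes from gravitational tests. Setting $p=m_{\rm PQ}$, we obtain
$$
\epsilon<9\times10^{-4}\qquad\text{for }f\le10^{12}\ {\rm GeV}. \tag{5.6}
$$
By (2.11) with $t=0.2$, at least 94% of the sum rule is then carried by states within 11% of $m_{\rm PQ}$. More generally, $\epsilon\ge1$ is possible only if both $f>10^{15}$ GeV and $\mu_1<10^{-8}$ eV.

Third, for a minimally coupled axion, this remaining region is itself constrained by gravity. In this case $L$ is also the mass operator of the gravitons [18]. If matter shares the profile $\nu$, the $n$-th graviton adds to Newton's potential a Yukawa term of relative strength $\frac43b_n^2$.

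Let $\alpha\equiv\sum_{0<\mu_n\le q}b_n^2$. The modes with $\mu_n\le q$ contribute at most $\alpha$ to $\epsilon$, and the others contribute at most $2\epsilon(q)$. Taking $q=10^{-4}$ eV in (3.13), we find
$$
\epsilon\le\alpha+1.5\times10^{-4}\qquad\text{for all }f\text{ and }\mu_1 . \tag{5.7}
$$
An order-one $\epsilon$ would thus require order-one corrections to gravity with a range of 2 mm or more, which experiment excludes [17].

In each of these cases, the axion is confined to the canonical pattern. By (4.5), the fractional reduction of its relic density is at most $\epsilon$.

## 6 Evading the bound

It is natural to ask whether a condition such as (3.1) is really needed. We shall now see that it is.

Consider a flat interval $|z|\le\ell/2$, with QCD at $z=\ell/2$. Let the PQ field be a complex scalar of bulk mass $M$, whose modulus is fixed to the same value at the two ends by boundary potentials. As in the Goldberger-Wise construction [19], its profile is $F\propto\cosh Mz$. We then have $h\propto1/\cosh Mz$, and $h''/h=-M^2$ at the center. Thus (3.1) fails precisely when $M\ell>\pi/2$.

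Let us take $M\ell\gg1$. Writing $\psi=u/\cosh Mz$, the mode equation becomes $-u''+M^2u=\mu^2u$, with $u'/u=M\tanh Mz$ at the two ends. Only two modes lie below $M$. One is the zero mode, and the other has $u=\sinh qz$, where
$$
q\coth(q\ell/2)=M\tanh(M\ell/2),\qquad \mu_1^2=M^2-q^2 .
$$
For large $M\ell$, this gives
$$
\mu_1^2\approx8M^2e^{-M\ell},\qquad b_1^2\to1 . \tag{6.1}
$$

The remaining modes are negligible. Indeed, they obey
$$
\sum_{n\ge2}\frac{b_n^2}{\mu_n^2}\le2\sum_{n\ge0}\frac{b_n^2}{\mu_n^2+M^2}\ \to\ \frac{2}{(\sqrt2-1)M^2}.
$$
Here we have evaluated the Green function on the brane as $\psi/(\rho\psi')$, where $\psi$ solves $(L+M^2)\psi=0$ with a Neumann condition at the far end. On the brane, $\rho\to M$ and $\psi'/\psi\to(\sqrt2-1)M$. The light sector is therefore described by
$$
{\cal M}^2\approx\begin{pmatrix}m_{\rm PQ}^2&m_{\rm PQ}^2\\ m_{\rm PQ}^2&m_{\rm PQ}^2+\mu_1^2\end{pmatrix}. \tag{6.2}
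$$

This is the two-axion model of Ref. [7]. For $\mu_1\ll m_{\rm PQ}$, its lighter mass is $\mu_1/\sqrt2$, independent of $f$. For $\mu_1^2=2m_{\rm PQ}^2$, both states have $m_i^2f_i^2=2\chi$, and neither lies on the QCD line.

The latter case arises, for example, for $f=10^{12}$ GeV, $M=1$ TeV and $M\ell\approx81$. The light states then have a total coupling $\sum f_i^{-2}\approx2/f^2$, so that (5.1) is easily satisfied. The extra dimension is also far too small to affect tests of gravity. Nevertheless, $\epsilon\approx1/3$. The narrow neck in the PQ profile has produced one light mode without the tower that (3.12) would otherwise require.

## 7 Conclusions

In this paper, we have extended the analysis of the bulk QCD axion from particular solvable geometries to general warped compactifications.

First, we found that the lightest axion mass obeys the two-sided law (2.12) on any internal space. We also found that the single parameter $\epsilon$ limits the displacement of the spectrum from the QCD line.

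Second, we proved the inequality (3.12), which bounds this parameter in terms of physical masses and couplings. It holds for a minimally coupled axion under the null energy condition, in any number of dimensions, and its leading coefficient is optimal. The flat orbifold of Ref. [3] is thus the most favorable case for the decoupling of the axion mass. With the inputs (5.2), only the canonical pattern survives throughout this class of geometries, as anticipated in Ref. [9].

Third, we showed that in the sudden approximation the tower never increases the relic density, and that it can lower it by at most a factor $1+\epsilon$.

Finally, we saw that a neck in the PQ profile can evade the bound and restore the decoupling. Within the framework (2.2), and given (5.1), the discovery of a displaced pattern would therefore point to a failure of the assumptions of Sect. 3.1.

Several cases lie outside our analysis. These include singular sources which strongly violate the null energy condition, such as orientifold planes, as well as brane kinetic terms and axions which descend from higher-dimensional gauge fields. It would also be interesting to extend (4.5) to a realistic temperature dependence of $\chi$.
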